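# Reflexive and Strict Jumps: Admissible Rules for iGL, iK4 and iS4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Admissible rules are well understood for intuitionistic logic and for the classical modal logics K4, S4 and GL. On an intuitionistic basis, the known descriptions for modal logics rely on the axiom $\varphi\to\Box\varphi$. We settle the three basic transitive logics that lack it. For the intuitionistic Gödel–Löb logic iGL, we give an explicit basis of admissible rules and show that unification is finitary and admissibility is coNExpTime-complete. The unifiers are obtained by splitting intuitionistic jumps into reflexive and strict ones, as Férée and Shillito did for KM. For iK4 and iS4 the outcome is the opposite: admissibility is undecidable and has no recursively enumerable basis. In iK4 even unifiability is undecidable.

## 1 Introduction

A rule is *admissible* in a logic if every substitution that turns its premises into theorems does the same to its conclusion. Such a rule need not be derivable. The usual example for intuitionistic logic IPC is Harrop's rule:
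$$\frac{\neg p\to q\lor r}{(\neg p\to q)\lor(\neg p\to r)}$$
A substitution that turns $\varphi$ into a theorem is a *unifier* of $\varphi$. Admissibility is thus a statement about all unifiers of a formula, and it can be much harder than provability.

For IPC and the classical logics K4, S4 and GL, the main questions have been answered. Rybakov proved that admissibility is decidable [15]. Ghilardi showed that unification is finitary [6,7]. Iemhoff [10] and Jeřábek [11] established explicit bases, and Jeřábek proved coNExpTime-completeness [12]. On the negative side, Chagrov built a decidable modal logic with undecidable admissibility [2], and Wolter and Zakharyaschev showed that K and K4 with the universal modality are also examples [19].

Much less is known about intuitionistic modal logics. Ghilardi and Lenzi treated unification in lax logic [8], and van der Giessen described the admissible rules of six logics, among them iSL and KM [9]. All these logics prove $\varphi\to\Box\varphi$, which places the modal relation inside the intuitionistic order. Mojtahedi does without this axiom [13], but studies a relativised admissibility for substitutions that leave boxed formulas untouched. To our knowledge, ordinary admissibility has remained open for the direct intuitionistic counterparts iK4, iS4 and iGL of the three classical logics.

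Our starting point is an idea of Férée and Shillito [4]. They analyse an implication through two kinds of jump: a reflexive one, which stays at the current world, and a strict one, which leaves it. This gives them a terminating calculus for KM, from which they compute formulas by recursion on sequents in the manner of Pitts [14].

We use the same split to compute unifiers. In Section 3 it yields a finite description of the ways a model can acquire a new root, together with a matching family of rules. A unifier should then choose the valuation of each world by recursion on its strict successors. The obstacle is that iGL, unlike KM, has no connective for strict intuitionistic jumps. In Section 4 we show that none is needed: a recursion of this kind is definable in plain IPC, provided that a reflexive jump does not change its result. Löb's axiom takes care of the modal jumps. This gives the basis, finitary unification and the exact complexity for iGL.

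Without Löb's axiom, modal jumps can return to their starting point and the recursion is ill-founded. Section 5 shows that no other method can succeed: admissibility in iK4 and iS4 is undecidable, although it is decidable in IPC, K4 and S4. Section 6 restates the results for free algebras.

## 2 Preliminaries

We fix the syntax, the axiomatic systems and the Kripke semantics.

### 2.1 Syntax

Formulas are given by the grammar
$$\varphi ::= p\mid\bot\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\varphi\to\varphi\mid\Box\varphi .$$
The symbols $\top,\neg,\leftrightarrow$ are the usual abbreviations, and $\boxdot\varphi:=\varphi\land\Box\varphi$. Empty conjunctions and disjunctions are $\top$ and $\bot$. Substitutions commute with all connectives, including $\Box$.

### 2.2 Axiomatic systems

The logic iK4 has the axiom schemes of IPC, the schemes $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$ and $\Box\varphi\to\Box\Box\varphi$, and the rules of modus ponens and necessitation. We obtain iS4 by adding $\Box\varphi\to\varphi$, and iGL by adding $\Box(\Box\varphi\to\varphi)\to\Box\varphi$ instead.

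Let $L$ be one of these logics. A *theory* is a set $\Theta\supseteq L$ closed under both rules. For instance, each substitution $\sigma$ gives the theory $\Theta_\sigma:=\{\varphi\mid\ \vdash_L\sigma\varphi\}$.

A set $x\supseteq\Theta$ is *prime over* $\Theta$ if it is closed under modus ponens, omits $\bot$, and contains a disjunct of each of its disjunctions. We use two standard facts freely.

- If $\bigwedge\Gamma\to\bigvee\Delta\notin\Theta$, then some prime set over $\Theta$ includes $\Gamma$ and is disjoint from $\Delta$.
- If $x$ is prime and $\varphi\to\psi\notin x$, then some prime $y\supseteq x$ contains $\varphi$ and omits $\psi$.

**Definition 1.** A *rule* is a pair $\Gamma/\Delta$ of finite sets of formulas. A theory *respects* it if the theory meets $\Delta$ whenever it includes $\Gamma$. The rule is *admissible* if every $\Theta_\sigma$ respects it. A substitution-closed set $\mathcal R$ of rules is a *basis* if the admissible rules are exactly those respected by every theory that respects $\mathcal R$.

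Allowing several conclusions only strengthens our positive results. Our lower bounds use rules with a single conclusion.

A set of unifiers of $\varphi$ is *complete* if every unifier $\sigma$ of $\varphi$ is an instance of a member $\theta$, that is, $\vdash_L\sigma p\leftrightarrow\tau\theta p$ for some $\tau$ and all $p$.

### 2.3 Kripke semantics

**Definition 2.** An *iK4-model* is a tuple $(W,\le,R,V)$ where $\le$ is a partial order, $R$ is transitive, $w\le w'Rv'\le v$ implies $wRv$, and each $V(p)$ is an upset. It is an *iS4-model* if $R$ is reflexive. It is an *iGL-model* if $W$ is finite and $R$ is irreflexive.

Forcing is intuitionistic, with $w\Vdash\Box\varphi$ iff $v\Vdash\varphi$ whenever $wRv$. Each logic is sound and complete for its models; see [3] for iK4 and iS4, and [18] or Lemma 4 below for iGL.

The union $\sqsubseteq$ of $\le$ and $R$ is a preorder, and in iGL-models it is a partial order. The *cone* of $w$ is $\{v\mid w\sqsubseteq v\}$. A world forces $\boxdot\varphi$ iff $\varphi$ holds throughout its cone.

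We write $\sigma(M)$ for the model $M$ with each $p$ reinterpreted as $\sigma p$. Thus $\varphi$ holds at $w$ in $\sigma(M)$ iff $\sigma\varphi$ holds at $w$ in $M$.

**Observation 1.** We have $w\Vdash\varphi\to\psi$ iff both of the following hold:

- *(reflexive jump)* $w\Vdash\varphi$ implies $w\Vdash\psi$;
- *(strict jump)* $v\Vdash\varphi\to\psi$ for all $v>w$.

These cases correspond to the two premises of the right implication rule of [4]. In KM the second is expressed by $\Box(\varphi\to\psi)$. In our logics, we have to keep track of it outside the language.

## 3 Visser rules for iGL

In this section and the next, the logic is iGL and *model* means iGL-model. We fix a finite set $\Sigma$ of formulas closed under subformulas.

A subset $t\subseteq\Sigma$ can be read as the multi-succedent sequent $t\Rightarrow\Sigma\setminus t$. We put $t^\Box:=\{\varphi\mid\Box\varphi\in t\}$. The *type* of a world is $\mathrm{tp}(w):=\{\varphi\in\Sigma\mid w\Vdash\varphi\}$. An empty intersection of subsets of $\Sigma$ is $\Sigma$.

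**Definition 3.** For a set $\mathcal T$ of subsets of $\Sigma$, the model $M_{\mathcal T}$ has worlds $\mathcal T$, order $\subseteq$, valuation $V(p)=\{t\mid p\in t\}$, and
$$tRu\quad\text{iff}\quad t^\Box\subseteq u\ \text{ and }\ t^\Box\subsetneq u^\Box .$$
We call $\mathcal T$ *realised* if every $t\in\mathcal T$ has type $t$ in $M_{\mathcal T}$.

The conditions of Definition 2 are immediate for $M_{\mathcal T}$. For a theory $\Theta$, let $\mathcal T_\Theta:=\{x\cap\Sigma\mid x\text{ prime over }\Theta\}$.

**Lemma 4.** *For every theory $\Theta$, the set $\mathcal T_\Theta$ is realised.*

*Proof.* We show by induction on $\varphi\in\Sigma$ that $t\Vdash\varphi$ iff $\varphi\in t$. Only one case goes beyond IPC, namely $\Box\varphi\notin t$, where $t=x\cap\Sigma$.

Put $\gamma:=\bigwedge t^\Box$, so that $\Box\gamma\in x$. If $\boxdot\gamma\land\Box\varphi\to\varphi$ were in $\Theta$, then necessitation and the modal axioms would put $\Box\gamma\to\Box\varphi$ in $\Theta$, contradicting $\Box\varphi\notin x$. So some prime $y$ contains $\boxdot\gamma$ and $\Box\varphi$ and omits $\varphi$. Then $tR(y\cap\Sigma)$, and $y\cap\Sigma$ refutes $\varphi$ by the induction hypothesis. ∎

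Observation 1 tells us how to compute the type of a world from its variables and the types of its proper successors.

**Definition 5.** Let $I\subseteq\Sigma$ and $B\subseteq\Sigma^\Box$. An *$(I,B)$-root* is a set $t\subseteq I$ that omits $\bot$ and satisfies the following for the formulas of $\Sigma$:

- $\varphi\land\psi\in t$ iff $\varphi\in t$ and $\psi\in t$, and dually for $\lor$;
- $\varphi\to\psi\in t$ iff ($\varphi\in t$ implies $\psi\in t$) and $\varphi\to\psi\in I$;
- $\Box\varphi\in t$ iff $\varphi\in B$.

For sets $X,Y$ of subsets of $\Sigma$, put
$$B(X,Y):=\{\varphi\in\Sigma^\Box\mid\Box\varphi\in t\text{ for all }t\in X\cup Y,\text{ and }\varphi\in t\text{ for all }t\in Y\}.$$
A set $\mathcal T$ is *extensible* if, for all $X,Y\subseteq\mathcal T$, it contains a $(\bigcap X,B(X,Y))$-root.

Extensibility is a two-relation version of Ghilardi's extension property [6], stated for types as in [12].

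**Lemma 6.** *Let $w$ be a world of a model, $X=\{\mathrm{tp}(v)\mid w<v\}$ and $Y=\{\mathrm{tp}(v)\mid wRv\}$. Then $B(X,Y)=\Sigma^\Box\cap\bigcap Y$. Moreover, $\mathrm{tp}(w)$ is the only $(\bigcap X,B(X,Y))$-root that contains the same variables as $\mathrm{tp}(w)$.*

*Proof.* If $\varphi$ holds at all $R$-successors of $w$, then $\Box\varphi$ holds throughout the cone of $w$. This gives the equality. Then $\mathrm{tp}(w)$ is a root by persistence and Observation 1. Uniqueness follows by induction on formulas. ∎

We now give the rules that enforce extensibility. Let $\mathcal A$ and $\mathcal D$ be finite sets of formulas, and put $\Xi:=\mathcal A\cup\{\Box\delta\mid\delta\in\mathcal D\}$. Let $\gamma$ be any formula, and let $\chi$ be a conjunction of implications whose antecedents belong to $\Xi$. The corresponding rule is
$$\frac{\chi\land\Box\gamma\to\bigvee\Xi}{\{\chi\land\Box\gamma\to\alpha\mid\alpha\in\mathcal A\}\ \cup\ \{\boxdot\gamma\to\delta\mid\delta\in\mathcal D\}}\qquad(\mathsf V)$$
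These rules merge Visser's rules for IPC [10] with Jeřábek's rules for GL [11]. The two families interact because antecedents in $\chi$ may be of the form $\Box\delta$.

**Proposition 7.** *The rules $(\mathsf V)$ are admissible.*

*Proof.* The family is closed under substitution, so it suffices to refute the premise when no conclusion is a theorem. Taking a disjoint union of countermodels, we obtain one model containing

- for each $\alpha\in\mathcal A$, a world $x_\alpha$ that forces $\chi\land\Box\gamma$ and refutes $\alpha$;
- for each $\delta\in\mathcal D$, a world $y_\delta$ that forces $\boxdot\gamma$ and refutes $\delta$.

Add a world $w$ at which all variables are false. Let $w<v$ iff $x_\alpha\le v$ for some $\alpha$. Let $wRv$ iff $x_\alpha Rv$ for some $\alpha$ or $y_\delta\sqsubseteq v$ for some $\delta$. The result is again a model.

The world $w$ forces $\Box\gamma$ and refutes every member of $\Xi$. It also forces each conjunct of $\chi$: the reflexive jump is vacuous, and all strict successors force $\chi$. So $w$ refutes the premise. ∎

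The next proof adapts the construction of tight predecessors from [10,11].

**Proposition 8.** *If a theory $\Theta$ respects $(\mathsf V)$, then $\mathcal T_\Theta$ is extensible.*

*Proof.* Let $X,Y\subseteq\mathcal T_\Theta$, $I:=\bigcap X$ and $B:=B(X,Y)$. We apply $(\mathsf V)$ with
$$\mathcal A:=\Sigma\setminus I,\qquad\mathcal D:=\Sigma^\Box\setminus B,\qquad\gamma:=\bigwedge B .$$
As conjuncts of $\chi$ we take all $\xi\to\beta$ with $\xi\in\Xi$ and $\beta\in I$, together with all implications in $I$ whose antecedent is in $\Xi$.

No conclusion of this rule is in $\Theta$. A prime set whose trace on $\Sigma$ is in $X$ contains $\chi\land\Box\gamma$, and each $\alpha\in\mathcal A$ is omitted by one such set. Next, suppose that $\delta\in\Sigma^\Box$ and $\boxdot\gamma\to\delta\in\Theta$. Then $\Box\gamma\to\Box\delta\in\Theta$ as well. Prime sets with trace in $X$ contain $\Box\gamma$, and those with trace in $Y$ contain $\boxdot\gamma$. It follows that $\delta\in B$.

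So the premise is not in $\Theta$, and some prime $z$ contains $\chi\land\Box\gamma$ and is disjoint from $\Xi$. Choose such a $z$ with $t:=z\cap\Sigma$ maximal. Then $t\subseteq I$ and $t^\Box=B$. All clauses of Definition 5 are clear, except the right-to-left direction for implication.

Suppose that $\varphi\to\psi\in I\setminus t$ and that $\varphi\in t$ implies $\psi\in t$. Then $\varphi\notin t$, as otherwise $\psi$, and with it $\varphi\to\psi$, would be in $t$. Also $\varphi\notin\Xi$, as otherwise $\varphi\to\psi$ would be a conjunct of $\chi$. Hence $\varphi\in I$, and so $\psi\in I$.

Take a prime $z'\supseteq z$ that contains $\varphi$ and omits $\psi$. Its trace properly includes $t$, so by maximality $z'$ contains some $\xi\in\Xi$. But $\xi\to\psi$ is a conjunct of $\chi$, which gives $\psi\in z'$, a contradiction. ∎

## 4 Unifiers for iGL by recursion on sequents

We now turn an extensible set $\mathcal T$ into a substitution. The plan is to give each world a type in $\mathcal T$, working from the top of the model downwards. The difficulty is to express this recursion by formulas.

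We start with the intuitionistic jumps. Let $P$ be a finite set of variables. Let $c$ map each pair of sets $a\subseteq P$ and $I\subseteq\Sigma$ to a subset of $\Sigma$. On a finite IPC-model, define
$$\ell(w):=c\Big(a_w,\ \bigcap_{w<v}\ell(v)\Big),\qquad\text{where }a_w:=\{p\in P\mid w\Vdash p\}.$$
Call $c$ *stable* if, for all $a$ and $I$,
$$c(a,I)\subseteq I\qquad\text{and}\qquad c(a,c(a,I))=c(a,I).$$
The first condition makes $\ell$ increase along $\le$. The second says that putting a copy of a world just below it changes nothing, so a reflexive jump may safely be mistaken for a strict one. The following lemma plays the role of the rank argument in [6].

**Lemma 9.** *If $c$ is stable, one can compute box-free formulas $F_t$ over $P$, for $t\subseteq\Sigma$, such that in every finite IPC-model*
$$w\Vdash F_t\quad\text{iff}\quad t\subseteq\ell(w).$$

*Proof.* We define $F_t$ by recursion on the size of the succedent $\Sigma\setminus t$. Let $k:=|t|$ and put
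$$D:=\bigvee_{|u|>k}F_u,\qquad G_\psi:=D\to\bigvee_{|u|>k,\ \psi\in u}F_u\quad(\psi\in\Sigma).$$
By the induction hypothesis, $D$ holds at $w$ iff $|\ell(w)|>k$. Call such worlds *high* and the others *low*. High worlds form an upset.

Let $J_w$ be the intersection of the labels of the high worlds $v\ge w$. Then $w\Vdash G_\psi$ iff $\psi\in J_w$. A low world $y$ is *critical* if all its strict successors are high. In that case $\ell(y)=c(a_y,J_y)$.

For $a\subseteq P$ and $J\subseteq\Sigma$, put
$$\eta_a:=\bigwedge a\to D\lor\bigvee(P\setminus a),$$
$$\varepsilon_{a,J}:=\Big(\bigwedge a\land\bigwedge_{\psi\in J}G_\psi\land\bigwedge_{p\in P\setminus a}(p\to D)\land\bigwedge_{\psi\in\Sigma\setminus J}(G_\psi\to D)\Big)\to D .$$
The formula $\eta_a$ fails at $w$ iff some low $y\ge w$ has $a_y=a$.

The formula $\varepsilon_{a,J}$ fails at $w$ iff some critical $y\ge w$ has $a_y=a$ and $J_y=J$. Indeed, such a $y$ forces the antecedent by Observation 1, and it refutes $D$. Conversely, if a low world forces the antecedent, then so does any critical world $y$ above it. Since $y$ refutes $D$, this gives $a_y=a$ and $J_y=J$.

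Now define
$$F_t:=\bigwedge_{\psi\in t}G_\psi\ \land\bigwedge_{c(a,J)\ne t}\varepsilon_{a,J}\ \land\bigwedge_{c(a,t)\ne t}\eta_a .$$
At a high world $w$, all $\varepsilon_{a,J}$ and $\eta_a$ hold and $J_w=\ell(w)$, so the claim is clear. At a low world $w$, the inclusion $t\subseteq\ell(w)$ means $\ell(w)=t$, while $F_t$ says:

1. every high $v\ge w$ has $t\subseteq\ell(v)$;
2. every critical $y\ge w$ has $\ell(y)=t$;
3. every low $y\ge w$ has $c(a_y,t)=t$.

Suppose that $\ell(w)=t$. Labels increase along $\le$, so (1) holds and every low $y\ge w$ has label $t$. This gives (2), and (3) follows from the second stability condition.

Conversely, assume (1)–(3). We show by downward induction that every low $y\ge w$ has label $t$. If $y$ is critical, this is (2). Otherwise $y$ has a low strict successor. By (1) and the induction hypothesis, the labels of its strict successors have intersection $t$. Hence $\ell(y)=c(a_y,t)=t$ by (3). ∎

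Modal jumps are always strict in iGL, and they are handled by a case of Sambin's fixed point theorem [16]. We include the short proof.

**Lemma 10.** *Given formulas $H_1,\dots,H_n$ and variables $\bar b=b_1,\dots,b_n$, one can compute formulas $\bar\beta$ such that $\vdash\beta_i\leftrightarrow\Box H_i(\bar\beta)$ for all $i$.*

*Proof.* For one equation, take $\beta:=\Box H(\top)$. If a world forces $\beta$, then $\beta$ holds throughout its cone, so $H(\beta)$ and $H(\top)$ agree on that cone. Hence $w\Vdash\beta$ implies $w\Vdash\Box H(\beta)$. If $w\nVdash\beta$, take an $R$-maximal $v$ with $wRv$ and $v\nVdash H(\top)$. Then $v\Vdash\beta$, so $v\nVdash H(\beta)$ and $w\nVdash\Box H(\beta)$.

For several equations, solve the first in terms of $b_2,\dots,b_n$ and substitute the solution into the others. These keep their shape, so we conclude by induction. ∎

To combine the two lemmas, we first treat boxed formulas as parameters, a device also used in [13]. For a set $\mathcal T$ of subsets of $\Sigma$, let
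$$\pi_{\mathcal T}:=\boxdot\bigwedge_{t\subseteq\Sigma,\ t\notin\mathcal T}\Big(\bigwedge t\to\bigvee(\Sigma\setminus t)\Big).$$
A world forces $\pi_{\mathcal T}$ iff all types in its cone belong to $\mathcal T$.

**Proposition 11.** *From an extensible $\mathcal T$ one can compute a substitution $\theta_{\mathcal T}$ such that, for every model $M$ and world $w$:*

*(a) the type of $w$ in $\theta_{\mathcal T}(M)$ belongs to $\mathcal T$;*

*(b) if $w$ forces $\pi_{\mathcal T}$ in $M$, then it has the same type in $M$ and in $\theta_{\mathcal T}(M)$.*

*Moreover, $\vdash\pi_{\mathcal T}\to(\theta_{\mathcal T}\,p\leftrightarrow p)$ for every variable $p$.*

*Proof.* Let $P$ consist of fresh variables $g$, $s_\psi$ for $\psi\in\Sigma$, and $b_\varphi$ for $\varphi\in\Sigma^\Box$. For $a\subseteq P$, write $S:=\{\psi\mid s_\psi\in a\}$ and $B:=\{\varphi\mid b_\varphi\in a\}$. Define $c(a,I)$ by the first clause that applies:

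- if $g\in a$, it is $S\cap I$;
- if $I$ belongs to $\mathcal T$ and is an $(I,B)$-root, it is $I$;
- if $\mathcal T$ contains an $(I,B)$-root, it is the first one in a fixed enumeration;
- otherwise, it is $I$.

Every $(I,B)$-root $t$ is also a $(t,B)$-root. So when the third clause returns $t$, the second clause gives $c(a,t)=t$. The other clauses are plainly idempotent, and hence $c$ is stable.

Take the formulas $F_{\{\psi\}}$ of Lemma 9. Substitute $\pi_{\mathcal T}$ for $g$ and each $\psi'\in\Sigma$ for $s_{\psi'}$, and call the result $H_\psi(\bar b)$. Lemma 10 provides formulas $\beta_\varphi$ with
$$\vdash\beta_\varphi\leftrightarrow\Box H_\varphi(\bar\beta)\qquad(\varphi\in\Sigma^\Box).$$
Let $\theta=\theta_{\mathcal T}$ send each variable $p\in\Sigma$ to $H_p(\bar\beta)$ and fix all other variables.

Given $M$, interpret $g$, $s_\psi$ and $b_\varphi$ as $\pi_{\mathcal T}$, $\psi$ and $\beta_\varphi$, and let $\ell$ be the resulting labelling. Then $w\Vdash H_\psi(\bar\beta)$ iff $\psi\in\ell(w)$. This has two consequences:

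- $\ell(w)$ contains the same variables as the type of $w$ in $\theta(M)$;
- the set $B$ read from $a_w$ is $\Sigma^\Box\cap\bigcap_{wRv}\ell(v)$.

We show by downward induction along $\sqsubseteq$ that $\ell(w)$ belongs to $\mathcal T$, is the type of $w$ in $\theta(M)$, and is also its type in $M$ if $w\Vdash\pi_{\mathcal T}$.

*Case $w\Vdash\pi_{\mathcal T}$.* The whole cone of $w$ forces $\pi_{\mathcal T}$. By the first clause, the induction hypothesis and persistence, $\ell(w)$ is the type of $w$ in $M$, which belongs to $\mathcal T$. So $M$ and $\theta(M)$ have the same valuation on the cone of $w$, and $w$ has the same type in both.

*Case $w\nVdash\pi_{\mathcal T}$.* Let $X:=\{\ell(v)\mid w<v\}$ and $Y:=\{\ell(v)\mid wRv\}$. By the induction hypothesis, these are subsets of $\mathcal T$, and they are the sets of Lemma 6 for $w$ in $\theta(M)$. By that lemma, the set $B$ read from $a_w$ is $B(X,Y)$. As $\mathcal T$ is extensible, the second or third clause applies, so $\ell(w)$ is a $(\bigcap X,B(X,Y))$-root in $\mathcal T$. By uniqueness in Lemma 6, it is the type of $w$ in $\theta(M)$.

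This proves (a) and (b). The last claim follows from (b) by completeness. ∎

**Theorem 12.** *The following hold for iGL.*

1. *The rules $(\mathsf V)$ form a basis of admissible rules.*
2. *Every formula has a finite complete set of unifiers, which can be computed.*
3. *Admissibility is coNExpTime-complete.*

*Proof.* Given $\Gamma/\Delta$, let $\Sigma$ be its set of subformulas. We claim that the following are equivalent:

(i) $\Gamma/\Delta$ is not admissible;

(ii) some theory respects $(\mathsf V)$, includes $\Gamma$ and is disjoint from $\Delta$;

(iii) there is a realised and extensible $\mathcal T$ such that every member includes $\Gamma$ and each $\delta\in\Delta$ is omitted by some member.

For (i)⇒(ii), take the theory $\Theta_\sigma$ that witnesses (i) and use Proposition 7. For (ii)⇒(iii), take $\mathcal T_\Theta$ and use Lemma 4 and Proposition 8. For (iii)⇒(i), the substitution $\theta_{\mathcal T}$ unifies $\Gamma$ by Proposition 11(a). The model $M_{\mathcal T}$ forces $\pi_{\mathcal T}$ everywhere, so by (b) it refutes $\theta_{\mathcal T}\delta$ for every $\delta\in\Delta$.

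*Item 1* is the equivalence of (i) and (ii).

*Item 2.* Let $\Sigma$ be the set of subformulas of $\varphi$. Take all $\theta_{\mathcal T}$ such that $\mathcal T$ is extensible and each of its members contains $\varphi$. These unify $\varphi$ by Proposition 11(a).

Let $\sigma$ be any unifier of $\varphi$. Then $\mathcal T:=\mathcal T_{\Theta_\sigma}$ is one of these sets. For $t\notin\mathcal T$, no prime set over $\Theta_\sigma$ has trace $t$, so $\bigwedge t\to\bigvee(\Sigma\setminus t)\in\Theta_\sigma$. Thus $\vdash\sigma\pi_{\mathcal T}$. The last claim of Proposition 11 now gives $\vdash\sigma\theta_{\mathcal T}\,p\leftrightarrow\sigma p$ for all $p$.

*Item 3.* To verify (iii), guess $\mathcal T$, which has at most $2^n$ members for $n=|\Sigma|$. Whether it is realised is decided by evaluating $\Sigma$ in $M_{\mathcal T}$. Every pair $(\bigcap X,B(X,Y))$ already arises from subsets of $X$ and $Y$ with at most $2n$ members. So extensibility can be checked in time $2^{O(n^2)}$, which gives the upper bound.

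Admissibility of single-conclusion rules in IPC is coNExpTime-hard [12]. It therefore suffices to show that a box-free rule is admissible in IPC iff it is admissible in iGL.

Finite IPC-models are iGL-models with $R$ empty, so iGL is conservative over IPC. Hence a witness to non-admissibility in IPC is also one in iGL. Conversely, take $\mathcal T$ as in (iii), and obtain $\theta'$ from $\theta_{\mathcal T}$ by replacing the outermost boxed subformulas with $\top$. The two substitutions act alike on models with $R$ empty. Since $\Sigma$ is box-free, $M_{\mathcal T}$ is such a model. So in IPC, $\theta'$ unifies $\Gamma$ and no member of $\Delta$. ∎

**Remark 1.** One unifier is not always enough. The rules $(\mathsf V)$ include the disjunction property, so every unifier of $p\lor\neg p$ makes $p$ or $\neg p$ a theorem. No such unifier has both $p\mapsto\top$ and $p\mapsto\bot$ as instances.

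## 5 Undecidability for iK4 and iS4

The induction in Proposition 11 needs $R$ to be irreflexive. In iK4 and iS4, a single $R$-cluster can carry an arbitrary intuitionistic model, and inside it $\Box$ behaves like a universal modality. We exploit this with the following result.

**Theorem (Shehtman [17]).** *There is a box-free formula $A$ such that the superintuitionistic logic $\Lambda$ axiomatised over IPC by $A$ is undecidable.*

Let $\bar p$ be the variables of $A$. Let $Q$ be a box-free formula in other variables $\bar r=r_1,\dots,r_m$, where we may assume $m\ge2$. We encode the question whether $Q\in\Lambda$.

Let $\kappa,e_1,\dots,e_m$ be formulas not containing $\bar p$, to be chosen later. For a box-free formula $H$ in $\bar p,\bar r$, define $H^*$ by the simultaneous replacements
$$\bot\mapsto\kappa,\qquad p\mapsto\kappa\lor p\quad(p\in\bar p),\qquad r_j\mapsto\kappa\lor\neg e_j .$$
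This is an instance of Friedman's translation [5]. By induction on $H$, iK4 proves $\kappa\to H^*$. By induction on derivations, it proves $H^*$ whenever IPC proves $H$. Put
$$\Psi:=\boxdot A^*\land\boxdot(\boxdot Q^*\to\kappa)\to\kappa .$$

The unifier in the next lemma selects the first failing instance of $A$, an idea due to Wolter and Zakharyaschev [19]. They have a universal modality to make the selection consistent across worlds. We instead move to a world from which every jump looks reflexive to the finitely many formulas involved.

**Lemma 13.** *If $Q\in\Lambda$, then $\Psi$ has a unifier in iK4 that changes only $\bar p$.*

*Proof.* There are substitutions $\tau_1,\dots,\tau_N$, sending $\bar p$ to box-free formulas in $\bar r$, such that IPC proves $\bigwedge_i\tau_iA\to Q$. Put $A_i:=(\tau_iA)^*$. Then iK4 proves $\bigwedge_i\boxdot A_i\to\boxdot Q^*$. Define
$$d_i:=\bigwedge_{j<i}\boxdot A_j\land(\boxdot A_i\to\kappa),\qquad\sigma p:=\bigvee_i\big(d_i\land(\tau_ip)^*\big)\quad(p\in\bar p).$$

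Suppose that a world $w$ of an iK4-model forces the antecedent of $\sigma\Psi$ and refutes $\kappa$. The set $S(v):=\{i\mid v\Vdash\boxdot A_i\}$ increases along $\sqsubseteq$. Among the worlds in the cone of $w$ that refute $\kappa$, choose $u$ with $S(u)$ maximal. Then every $v\sqsupseteq u$ that refutes $\kappa$ has $S(v)=S(u)$.

The world $u$ forces $\boxdot Q^*\to\kappa$ and refutes $\kappa$, so it refutes $\boxdot Q^*$. Hence some index lies outside $S(u)$. Let $i$ be the least one.

Consider any $v\sqsupseteq u$ that refutes $\kappa$. It forces $d_i$, because every $v'\ge v$ that refutes $\kappa$ also refutes $\boxdot A_i$. It refutes $d_j$ for $j<i$, since it forces $\boxdot A_j$. It refutes $d_j$ for $j>i$, since it refutes $\boxdot A_i$. Thus $\kappa\lor\sigma p$ and $(\tau_ip)^*$ agree at $v$. They also agree wherever $\kappa$ holds, since both are true there.

Consequently $\sigma(A^*)$ and $A_i$ agree throughout the cone of $u$. As $u$ forces $\boxdot\sigma(A^*)$, we get $i\in S(u)$, a contradiction. So $\sigma\Psi$ is valid, and hence provable. ∎

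For the converse we put a cluster below a given model. Let $C$ be the set of prime sets of box-free formulas in $\bar r$ that contain all such formulas of $\Lambda$. Given an iK4-model $M$ with worlds $z_1,\dots,z_m$, let $M^+$ extend $M$ by the worlds in $C$ as follows:

- $C$ is ordered by inclusion;
- for $x\in C$ and $v$ in $M$, we let $x\le v$ iff there is $j$ with $r_j\notin x$ and $z_j\le v$;
- every $x\in C$ is $R$-related to every world of $M^+$;
- all variables are false on $C$.

Then $M^+$ is an iK4-model, and it is an iS4-model if $M$ is. Forcing at the worlds of $M$ is unchanged.

**Lemma 14.** *Let $Q\notin\Lambda$, and let $\sigma$ be a substitution such that in $M^+$:*

*(a) $\sigma\kappa$ holds everywhere in $M$ and nowhere in $C$;*

*(b) for all $x\in C$ and all $j$, we have $x\Vdash\neg\sigma e_j$ iff $r_j\in x$.*

*Then $M^+$ refutes $\sigma\Psi$.*

*Proof.* First, for every modal formula $\varphi$ there is a box-free formula $\varphi^\circ$ in $\bar r$ such that, for all $x\in C$,
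$$x\Vdash\varphi\quad\text{iff}\quad\varphi^\circ\in x .$$
For variables and $\bot$, take $\bot$. Conjunction and disjunction are immediate. A boxed formula has the same value everywhere on $C$, so take $\top$ or $\bot$. For implication, take
$$(\varphi\to\psi)^\circ:=(\varphi^\circ\to\psi^\circ)\land\bigwedge\{r_j\mid z_j\nVdash\varphi\to\psi\}.$$
The first conjunct accounts for jumps within $C$, and the second for jumps into $M$.

Next, let $H$ be box-free in $\bar p,\bar r$, and let $\widehat H$ result from replacing each $p\in\bar p$ with $(\sigma p)^\circ$. By (a), $\sigma(H^*)$ holds everywhere in $M$. We claim that, for $x\in C$,
$$x\Vdash\sigma(H^*)\quad\text{iff}\quad\widehat H\in x .$$
This follows by induction on $H$. The atomic cases use (a), (b) and the definition of $(\sigma p)^\circ$. For implication, only jumps within $C$ matter, because the translated consequent holds everywhere in $M$.

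Now $\widehat A$ is a substitution instance of $A$, so it belongs to every $x\in C$. Hence $\sigma(A^*)$ holds everywhere in $M^+$. Since $\widehat Q=Q\notin\Lambda$, some world of $C$ refutes $\sigma(Q^*)$, and so every world of $C$ refutes $\boxdot\sigma(Q^*)$. Together with (a), this makes $\boxdot\sigma(Q^*)\to\sigma\kappa$ true everywhere. Any world of $C$ therefore forces the antecedent of $\sigma\Psi$ and refutes $\sigma\kappa$. ∎

**Theorem 15.**

1. *In iK4 and in iS4, the set of admissible single-conclusion rules is not recursively enumerable. In particular it is undecidable, and neither logic has a recursively enumerable basis.*
2. *It is undecidable whether a formula has a unifier in iK4.*

*Proof.* *Item 1.* Let $L$ be either logic. With fresh variables $q_1,\dots,q_m$, choose
$$e_j:=\boxdot q_j\land\bigwedge_{i\ne j}\boxdot\neg q_i,\qquad\kappa:=\bigvee_je_j .$$
We show that the rule $\Psi\,/\,\bigvee_j\neg e_j$ is admissible in $L$ iff $Q\notin\Lambda$.

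If $Q\in\Lambda$, Lemma 13 gives a unifier of $\Psi$ that leaves the conclusion unchanged. The conclusion is not a theorem of iS4. It fails at a root lying below $m$ maximal worlds, where $R$ equals $\le$ and $q_j$ holds only at the $j$-th maximal world. So the rule is not admissible.

Now let $Q\notin\Lambda$, and suppose that $\sigma$ does not unify the conclusion. Then some $L$-model has worlds $z_j\Vdash\sigma e_j$ for all $j$. Let $M$ be the union of their cones. We check the hypotheses of Lemma 14.

(a) The formula $\sigma e_j$ holds throughout the cone of $z_j$, so $\sigma\kappa$ holds everywhere in $M$. Each $x\in C$ is $R$-related to every $z_i$, so it refutes every $\boxdot\neg\sigma q_i$. As $m\ge2$, it refutes every $\sigma e_j$, and hence $\sigma\kappa$.

(b) No world forces two different formulas $\sigma e_i$ and $\sigma e_j$. Hence some $v\ge x$ forces $\sigma e_j$ iff $r_j\notin x$.

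So the $L$-model $M^+$ refutes $\sigma\Psi$, and $\sigma$ does not unify the premise. The rule is admissible.

The logic $\Lambda$ is recursively enumerable and undecidable, so its complement is not recursively enumerable. The same then holds for the set of admissible rules. By compactness, a recursively enumerable basis would enumerate that set.

*Item 2.* This time choose the variable-free formulas
$$e_j:=\Box^{j+1}\bot\land\neg\Box^j\bot,\qquad\kappa:=\Box^{m+1}\bot .$$
If $Q\in\Lambda$, then $\Psi$ is unifiable by Lemma 13.

If $Q\notin\Lambda$, let $M$ consist of $z_0,\dots,z_m$, where $\le$ is equality and $z_jRz_i$ iff $i<j$. Then $z_j\Vdash\Box^k\bot$ iff $k>j$. No world of $C$ forces any $\Box^k\bot$, since $R$ is reflexive on $C$. So $\kappa$ holds exactly on $M$, and $e_j$ holds exactly at $z_j$. The hypotheses of Lemma 14 therefore hold for every $\sigma$, and $\Psi$ has no unifier. ∎

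**Remark 2.** The proof needs a cluster with a non-trivial intuitionistic order. Löb's axiom excludes reflexive worlds, and $\varphi\to\Box\varphi$ forces $R\subseteq{\le}$, which makes every cluster a single world. This explains why Theorem 12 and the results of [9] escape Theorem 15.

**Remark 3.** Item 1 also holds for constructive S4 with $\Diamond$. This logic extends iS4 and is complete for the models of [1], in which $w\Vdash\Diamond\varphi$ iff every $v\ge w$ has an $R$-successor forcing $\varphi$. These models are closed under $M\mapsto M^+$, and the worlds $z_j$ can be chosen infallible. Lemma 14 needs one more clause: $(\Diamond\varphi)^\circ$ is $\bot$ if no world of $M^+$ forces $\varphi$, and $\bigwedge\{r_j\mid z_j\nVdash\Diamond\varphi\}$ otherwise.

## 6 Algebraic consequences

An *$L$-algebra* is a Heyting algebra with an operation $\Box$ in which every theorem of $L$ evaluates to $\top$. The free $L$-algebra $\mathbf F_L$ on countably many generators consists of the formulas modulo provable equivalence. Valuations in $\mathbf F_L$ are therefore substitutions, and $\Gamma/\Delta$ is admissible iff $\mathbf F_L$ satisfies
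$$\forall\bar x\ \Big(\bigwedge_{\gamma\in\Gamma}\gamma=\top\ \Longrightarrow\ \bigvee_{\delta\in\Delta}\delta=\top\Big).$$
Every universal sentence is effectively equivalent to a conjunction of such clauses, so Theorems 12 and 15 give the following.

**Corollary 16.** *The universal theory of $\mathbf F_{\mathrm{iGL}}$ is decidable. The quasivarieties generated by $\mathbf F_{\mathrm{iK4}}$ and by $\mathbf F_{\mathrm{iS4}}$ are not recursively axiomatisable. No algorithm decides whether an equation has a solution in $\mathbf F_{\mathrm{iK4}}$.*

## 7 Conclusion

Separating reflexive from strict jumps is useful even in a logic that cannot express the difference. For iGL it reduced admissibility to a finite condition on sequents, and it turned that condition into unifiers through a recursion definable in IPC. For iK4 and iS4, where modal jumps can loop, admissibility turned out to be undecidable. The classical logics K4, S4 and GL all have decidable admissibility, but on an intuitionistic basis only GL retains it. Unlike those of [4], our proofs have not been mechanised.

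Two cases remain outside our methods. One is the non-transitive logic iK, where the maximality argument of Lemma 13 is unavailable. The other is the Fischer Servi version of intuitionistic S4, whose confluence conditions are not preserved by the passage from $M$ to $M^+$.
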